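\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

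\begin{document}

\title{Hilbert functions, flat extensions, and arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert function, flat local homomorphism, Lech--Hironaka inequality, complete intersection, integral closure, semicontinuity}
\subjclass[2020]{13D40, 13H15, 13B22, 13B40, 14B07}

\begin{abstract}
The strongest form of the Lech--Hironaka problem asks whether the Hilbert function can decrease along a flat local homomorphism $R\to S$.
We show that, for every Noetherian local ring $R$, it does not decrease in any degree when the closed fiber is a complete intersection whose length exceeds an explicit bound depending only on the Hilbert function of $R$.
We prove the same for Gorenstein fibers of embedding codimension three.
The main step is an inequality, valid over every base ring, in all degrees below the {\L}ojasiewicz exponent of a complete intersection fiber.
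There are no assumptions on the characteristic or on the residue fields.
This is a partial solution: shorter fibers and general fibers are not settled.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is \emph{the behavior of Hilbert functions under flat extensions}.
For a Noetherian local ring $(R,\mm)$, write $H_R(k)=\ell(\mm^k/\mm^{k+1})$.
The sum transforms of this function are $H_R^{(0)}=H_R$ and $H_R^{(i+1)}(k)=\sum_{j\le k}H_R^{(i)}(j)$.
Let $R\to S$ be a flat local homomorphism whose closed fiber $B=S/\mm S$ has dimension $d$.
A problem that goes back to Lech \cite{Lech64} and Hironaka \cite{Hironaka} asks whether
\[
\tag{$\mathrm{LH}_i$} H_R^{(d+i)}(k)\;\le\;H_S^{(i)}(k)\qquad\text{for all }k\ge0.
\]
Each of these statements implies the next one, so $(\mathrm{LH}_0)$ is the strongest.
Each of them also implies the inequality of multiplicities $e(R)\le e(S)$ conjectured in \cite{Lech60}.
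After work of Ma \cite{Ma17,Ma23} and Meng \cite{Meng}, among others, a proof of that conjecture appeared in the recent preprint \cite{OpenAI}.
Much less is known about Hilbert functions.
Lech \cite{Lech64} compared the embedding dimensions, and he proved an inequality between sum transforms when $B$ is a complete intersection.
Larfeldt and Lech \cite{LL} related the problem to the behavior of Hilbert functions under localization.
Herzog \cite{Herzog} obtained further cases through tangential flatness and deformation theory (see also \cite{Richter}).

To our knowledge, $(\mathrm{LH}_0)$ is open even for Artinian complete intersection fibers.
The summed inequality $(\mathrm{LH}_1)$ for such fibers can be proved by deforming the equations, because $H^{(1)}$ is upper semicontinuous.
The function $H^{(0)}$ is not (see Example \ref{ex_semicont}).
When $d>0$, one sum transform can be recovered by localizing along a curve in the fiber, as in the theorem of Bennett \cite{Bennett} and Singh \cite{Singh}.
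An Artinian fiber contains no curve, and so $d=0$ is the essential case.
Our approach is to work with arcs that lie in the fiber only up to a finite order.

\smallskip

Our results are the following.

\smallskip
\noindent
1.1. \textbf{The inequality in low degrees.}
\smallskip

Write the completion of $B$ as $P/\aaa$, where $(P,\nn)$ is a power series ring over a field and $\aaa\subset\nn^2$.
Let $\lambda(B)$ be the least positive integer $j$ such that $\nn^j$ is contained in the integral closure $\overline{\aaa}$, and set $\lambda(B)=\infty$ if $d>0$.
Up to rounding, this is the {\L}ojasiewicz exponent of $\aaa$ in the sense of \cite{LT}.

\begin{headthm}[Theorem \ref{thm_low}]\label{thmA}
Let $R\to S$ be a flat local homomorphism whose closed fiber $B$ is a complete intersection of dimension $d$. Then
\[
H_R^{(d)}(k)\le H_S(k)\qquad\text{for all }k<\lambda(B).
\]
In particular, if $B$ is Artinian, then $H_R(k)\le H_S(k)$ whenever $\ell(B)>k^{\edim B}$.
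\end{headthm}

The range of degrees in Theorem \ref{thmA} depends only on the fiber.
Nothing is assumed about the tangent cones of $R$, $S$ or $B$.

\smallskip
\noindent
1.2. \textbf{The inequality in all degrees.}
\smallskip

Let $g(R)\ge1$ be the first degree from which $H_R$ always has the maximal growth allowed by Macaulay's theorem (see Definition \ref{def_g}).
For instance, $g(R)\le s$ if $\mm^s=0$.
Our main result says that, over a fixed base, a counterexample with complete intersection fiber must have an Artinian fiber of bounded length.

\begin{headthm}[Theorem \ref{thm_all}]\label{thmB}
Let $R$ be a Noetherian local ring, and set $g=g(R)$ and $r=\edim R$.
Let $R\to S$ be a flat local homomorphism whose closed fiber $B$ is a complete intersection.
Then $(\mathrm{LH}_0)$ holds if $\dim B>0$, or if $B$ is Artinian and
\[
\ell(B)\;>\;(g-1)^{2\max\{r,\,g^2\}}.
\]
\end{headthm}

A long fiber does not force $H_S$ to be larger than $H_R$: the two functions can be equal for fibers of arbitrarily large length (see Example \ref{ex_equality}).
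The method also applies beyond complete intersections.

\begin{headthm}[Theorem \ref{thm_gor}]\label{thmC}
Let $R\to S$ be a flat local homomorphism whose closed fiber $B$ is Gorenstein of dimension $d$, with $\edim B-d=3$.
Then $H_R^{(d)}(k)\le H_S(k)$ whenever $k^2<\lambda(B)$.
Moreover, $(\mathrm{LH}_0)$ holds if $d>0$, or if $d=0$ and $\ell(B)>(g(R)-1)^6$.
\end{headthm}

These theorems fall short of a full solution.
For an Artinian complete intersection fiber they leave open the degrees $k$ with $\lambda(B)\le k<g(R)$, and they say nothing about arbitrary fibers.
The new content is the case $d=0$.
The case $d>0$ is included because it needs no separate argument.

\section{Preliminaries and notation}

All local rings are Noetherian.
We write $\ell$ for length and $\mu$ for the minimal number of generators.
The \emph{fiber} of a local homomorphism is its closed fiber.
We begin with two standard facts.

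\begin{lemma}\label{lem_regular}
Let $(R,\mm)\to C$ be a flat local homomorphism with regular fiber of dimension $n$.
Let $y_1,\dots,y_n\in C$ lift a regular system of parameters of the fiber. Then:
\begin{enumerate}
\item[\rm(i)] $C/(y_1,\dots,y_j)$ is flat over $R$, with regular fiber of dimension $n-j$.
\item[\rm(ii)] $H_C=H_R^{(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \cite[Corollary to Theorem 22.5]{Matsumura}.
For (ii), let $R'=R[Y_1,\dots,Y_n]_{(\mm,Y)}$ and map $Y_i$ to $y_i$.
The map $R'\to C$ is flat by the fiberwise criterion, and the maximal ideal of $R'$ generates that of $C$.
Hence $H_C=H_{R'}=H_R^{(n)}$.
\end{proof}

\begin{lemma}\label{lem_length}
Let $D$ be a local ring and $\pp$ a prime ideal such that $D/\pp$ is a discrete valuation ring.
Let $s\in D$ map to a uniformizer.
If $E$ is a finitely generated $D$-module annihilated by a power of $\pp$, then $\ell(E/sE)\ge\ell(E_\pp)$.
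\end{lemma}
\begin{proof}
Both $\ell(E/sE)-\ell(0:_Es)$ and $\ell(E_\pp)$ are additive in $E$.
They are equal to $1$ for $D/\pp$ and to $0$ for the residue field.
A prime filtration of $E$ shows that they agree.
\end{proof}

Next we discuss the two invariants that appear in our theorems.

\begin{definition}\label{def_lambda}
Let $B$ be a local ring containing a field.
Write $\widehat B=P/\aaa$, where $(P,\nn)$ is a power series ring over a field and $\aaa\subset\nn^2$. We set
\[
\lambda(B):=\inf\{\,j\ge1\mid\nn^j\subset\overline{\aaa}\,\}\in\mathbb Z\cup\{\infty\}.
\]
\end{definition}

This number does not depend on the presentation.
Indeed, let $P'\to\widehat B$ be a second one.
A field is formally smooth over its prime field, so the image in $\widehat B$ of the coefficient field of $P$ lifts to $P'$.
Lifting the variables as well, we get a surjection $P\to P'$ over $\widehat B$.
It is an isomorphism because both rings are domains of dimension $\edim B$.

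Clearly $\lambda(B)=\infty$ if and only if $\dim B>0$.
If $B$ is Artinian of embedding dimension $c$, then
\begin{equation}\label{eq_length}
\ell(B)\;\le\;e(\aaa)\;=\;e(\overline{\aaa})\;\le\;e\big(\nn^{\lambda(B)}\big)\;=\;\lambda(B)^c.
\end{equation}

For $k\ge1$, write an integer $a\ge0$ in its Macaulay representation $a=\sum_{i=1}^k\binom{a_i}{i}$, with $a_k>\dots>a_1\ge0$.
Set $a^{\langle k\rangle}=\sum_{i=1}^k\binom{a_i+1}{i+1}$.
The function $a\mapsto a^{\langle k\rangle}$ is strictly increasing.
By Macaulay's theorem, every local ring $R$ satisfies $H_R(k+1)\le H_R(k)^{\langle k\rangle}$ for all $k\ge 1$, with equality for all large $k$.
See \cite[Lemma 4.2.7, Theorem 4.2.10, Corollary 4.2.14]{BH} for these facts.

\begin{definition}\label{def_g}
We denote by $g(R)$ the least integer $g\ge1$ such that $H_R(k+1)=H_R(k)^{\langle k\rangle}$ for all $k\ge g$.
\end{definition}

Our arguments take place in the following setting.

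\begin{setup}\label{setup}
Let $(R,\mm)\to(A,\MM)$ be a flat local homomorphism with $A$ complete.
Assume that its fiber is a power series ring $P=L[[x_1,\dots,x_n]]$ over an algebraically closed field $L$, and let $\nn$ be the maximal ideal of $P$.
Let $J\subset\MM$ be an ideal and set $\aaa:=JP$.
\end{setup}

For an alternating matrix $\Theta$ of size $2p+1$, we denote by $\Pf(\Theta)$ the ideal generated by its Pfaffians of size $2p$.
This ideal does not change when $\Theta$ is replaced by a congruent matrix.

\begin{lemma}\label{lem_reduction}
Let $(R,\mm)\to S$ be a flat local homomorphism with fiber $B$.
Set $d=\dim B$ and $c=\edim B-d$.
Then there are data as in Setup \ref{setup} with the following properties:
\begin{enumerate}
\item[\rm(i)] $n=c+d$ and $H_S=H_{A/J}$.
\item[\rm(ii)] $\nn^j\not\subset\overline{\aaa}$ whenever $1\le j<\lambda(B)$.
\item[\rm(iii)] If $B$ is a complete intersection, then $J$ is generated by $c$ elements.
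\item[\rm(iv)] If $B$ is Gorenstein and $c=3$, then $J=\Pf(\Theta)$ for an alternating matrix $\Theta$ of odd size with entries in $\MM$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $S$ is complete.
By \cite[Theorem 1.1]{AFH}, we can write $S=A/J$, where $A$ is a complete local ring that is flat over $R$ with regular fiber $P$.
If an element of $J$ maps outside $\nn^2$, we factor it out using Lemma \ref{lem_regular}(i).
Thus we may assume that $\aaa\subset\nn^2$.
This gives (i) and (ii).

Since $A$ and $S$ are flat over $R$, a minimal free resolution of $S$ over $A$ reduces modulo $\mm$ to a minimal free resolution of $B$ over $P$.
In particular $\mu(J)=\mu(\aaa)$, which gives (iii).
In the situation of (iv), this resolution has length three and its last module has rank one.
A regular sequence of length three in $\aaa$ lifts to a regular sequence in $J$, by \cite[Corollary to Theorem 22.5]{Matsumura}.
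Hence $J$ is a Gorenstein ideal of grade three.
By the theorem of Buchsbaum and Eisenbud \cite[Theorem 2.1]{BE}, such an ideal is of the form stated in (iv).

It remains to make the residue field algebraically closed.
By \cite[$0_{\rm III}$, 10.3.1]{EGA}, there is a flat local homomorphism $A\to A_1$ such that $A_1$ is complete, $\MM A_1$ is its maximal ideal, and its residue field is algebraically closed.
Replace $A$ by $A_1$ and $J$ by $JA_1$.
The fiber over $R$ is still regular of dimension $n$, and (i), (iii) and (iv) are unaffected.
Property (ii) persists because integral closure contracts from faithfully flat extensions \cite[Proposition 1.6.2]{HS}.
\end{proof}

\section{Semicontinuity and the summed inequality}

In this section we bound Hilbert--Samuel functions from below by deforming equations.
The method is classical, and for complete intersections the inequality between sum transforms is due to Lech (see \cite{Lech64,Herzog}).
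We give the proofs because we need to allow one more equation than the dimension of the fiber.

For a local ring $(C,\MM)$ and a variable $U$, write $C(U):=C[U]_{\MM C[U]}$.
If $C$ is flat over $R$ with regular fiber, then so is $C(U)$.
A regular system of parameters of the first fiber is also one of the second.

\begin{lemma}\label{lem_semicont}
Let $(C,\MM)$ be a local ring and $\JJ\subset\MM C[U]$ an ideal.
Let $\JJ_0\subset C$ be its image under $U\mapsto0$. Then
\[
H^{(1)}_{C/\JJ_0}(k)\;\ge\;H^{(1)}_{C(U)/\JJ C(U)}(k)\qquad\text{for all }k\ge0.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem_length} to $D=C[U]_{(\MM,U)}$, $\pp=\MM D$, $s=U$ and $E=D/(\JJ D+\MM^{k+1}D)$.
\end{proof}

\begin{proposition}\label{prop_summed}
Let $R\to(C,\MM)$ be a flat local homomorphism with regular fiber of dimension $n$.
Let $f_1,\dots,f_c\in\MM$ be arbitrary elements, with $c\le n+1$. Then
\[
H^{(1)}_{C/(f_1,\dots,f_c)}(k)\;\ge\;H_R^{(n+1-c)}(k)\qquad\text{for all }k\ge0.
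\]
\end{proposition}
\begin{proof}
Let $y_1,\dots,y_n\in C$ lift a regular system of parameters of the fiber, and let $j=\min\{c,n\}$.
Set $h_i=f_i+Uy_i$ for $i\le j$, and set $h_c=f_c$ if $c=n+1$.
By Lemma \ref{lem_semicont}, it suffices to prove the bound for $C(U)/(h_1,\dots,h_c)$.

In the fiber of $C(U)$, express the linear parts of $h_1,\dots,h_j$ in terms of $y_1,\dots,y_n$.
The minor corresponding to $y_1,\dots,y_j$ is a monic polynomial in $U$, hence nonzero.
So $h_1,\dots,h_j$ lift part of a regular system of parameters.
By Lemma \ref{lem_regular}, the ring $D=C(U)/(h_1,\dots,h_j)$ satisfies $H_D=H_R^{(n-j)}$.
This proves the assertion if $c\le n$.

If $c=n+1$, then $H_D=H_R$.
The exact sequence
\[
D/\MM^kD\xrightarrow{\;h_c\;}D/\MM^{k+1}D\longrightarrow D/(h_cD+\MM^{k+1}D)\longrightarrow0
\]
shows that its last module has length at least $H_D(k)=H_R(k)$.
\end{proof}

In high degrees, Macaulay's theorem converts the summed inequality into the unsummed one.

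\begin{lemma}\label{lem_high}
Let $R$ and $S$ be local rings such that $H_R^{(1)}(k)\le H_S^{(1)}(k)$ for all $k$.
Then $H_R(k)\le H_S(k)$ for all $k\ge g(R)$.
\end{lemma}
\begin{proof}
Suppose that $H_S(k)<H_R(k)$ for some $k\ge g(R)$. Then
\[
H_S(k+1)\le H_S(k)^{\langle k\rangle}<H_R(k)^{\langle k\rangle}=H_R(k+1).
\]
By induction, $H_S(j)\le H_R(j)-1$ for all $j\ge k$.
Thus $H_S^{(1)}(j)-H_R^{(1)}(j)$ tends to $-\infty$, a contradiction.
\end{proof}

The next example shows that Lemma \ref{lem_semicont} fails for the Hilbert function itself.

\begin{example}[The Hilbert function is not upper semicontinuous]\label{ex_semicont}
Let $K$ be a field and $u\in K$.
The complete intersection $K[[x,y]]/(x^2-uy,\,y^2)$ has Hilbert function $(1,1,1,1)$ for $u\ne0$, and $(1,2,1,0)$ for $u=0$.
So the value in degree three drops at the special member.
\end{example}

\section{The behavior of Hilbert functions along arcs}

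This section contains our main tool.
It bounds a single value of a Hilbert function from below by a Hilbert--Samuel function at the generic point of an arc.
Throughout the section we assume Setup \ref{setup}.

An \emph{arc of multiplicity $m$} is a local $L$-algebra homomorphism $\gamma:P\to L[[s]]$ such that $\gamma(\nn)$ generates the ideal $(s^m)$, where $1\le m<\infty$.
We need the following version of the curve criterion for integral dependence (cf.\ \cite{LT}).

\begin{lemma}\label{lem_arc}
Let $j\ge1$ and suppose that $\nn^j\not\subset\overline{\aaa}$.
Then there is an arc $\gamma$, of some multiplicity $m$, such that $\gamma(\aaa)\subset(s^{mj+1})$.
\end{lemma}
\begin{proof}
Choose $h\in\nn^j\setminus\overline{\aaa}$.
The ideal of $P[\aaa/h]$ generated by $\nn$ and $\aaa/h$ is proper, since otherwise clearing denominators would give an equation of integral dependence of $h$ over $\aaa$.
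It is therefore a maximal ideal with residue field $L$.
Let $D$ be the completion of $P[\aaa/h]$ at this ideal.

The element $h$ is a nonzerodivisor in the maximal ideal of $D$, so it is part of a system of parameters.
Hence there is a prime $\qq$ of $D$ with $\dim D/\qq=1$ and $h\notin\qq$.
As $L$ is algebraically closed, the normalization of $D/\qq$ is isomorphic to $L[[s]]$ as an $L$-algebra.

The resulting map $\gamma:P\to L[[s]]$ is local and $\gamma(h)\ne0$, so it is an arc of some multiplicity $m$.
For $a\in\aaa$, the element $a/h$ lies in the maximal ideal of $D$.
Therefore $\ord\gamma(a)>\ord\gamma(h)\ge mj$.
\end{proof}

The arc may be singular and need not lie on $V(\aaa)$.
In the next proposition, a ramified cover makes it smooth, and the ideal $J$ may then be perturbed so that it vanishes on the arc.
The last step of the proof is a form of the argument behind Bennett's inequality along a regular curve \cite{Bennett,Singh}.

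\begin{proposition}\label{prop_arc}
Assume Setup \ref{setup}, and let $\gamma$ be an arc of multiplicity $m$.
There exist a local $A$-algebra $A'$, an element $s\in A'$ and a prime ideal $\pp\subset A'$ with the following properties:
\begin{enumerate}
\item[\rm(i)] $A'/\pp=L[[s]]$, and the map $A\to A'/\pp$ is the composition of $A\to P$ with $\gamma$.
\item[\rm(ii)] The map $R\to A'_\pp$ is flat and local, with regular fiber of dimension $n-1$.
\item[\rm(iii)] Let $k\ge0$, and let $J'\subset\pp$ be an ideal such that $J'+(s^{mk+1})=JA'+(s^{mk+1})$. Then
\[
H_{A/J}(k)\;\ge\;H^{(1)}_{A'_\pp/J'A'_\pp}(k).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Lift the variables of $P$ to elements of $A$, again denoted by $x_1,\dots,x_n$.
After renumbering, we may assume that $\gamma(x_1)$ has order $m$.
Lifting coefficients from $L\subset P$ to $A$, choose series $\gamma_i\in s^mA[[s]]$ that reduce to $\gamma(x_i)$ modulo $\mm$.
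Then $\gamma_1$ is a unit multiple of $s^m$. Define
\[
A':=A[[s]]/(x_1-\gamma_1),\qquad
\pp:=\mm A'+(x_2-\gamma_2,\dots,x_n-\gamma_n).
\]
By Weierstrass division, $A'$ is a free $A$-module with basis $1,s,\dots,s^{m-1}$.
In particular, it is flat over $R$.
Its fiber is the power series ring over $L$ in the variables
\[
s,\quad x_2-\gamma(x_2),\quad\dots,\quad x_n-\gamma(x_n),
\]
and the image of $\pp$ is generated by the last $n-1$ of them.
This proves (i) and (ii).

We turn to (iii).
The maximal ideal of $A'$ is $\MM'=\pp+(s)$.
Since $\MM=\mm A+(x_1,\dots,x_n)$ and $x_1$ is a unit multiple of $s^m$ in $A'$, we have
\[
\bb:=\MM A'=\pp+(s^m).
\]
The extension $A/J\to A'/JA'$ is flat and local, so it preserves the minimal number of generators of an ideal. Hence
\[
H_{A/J}(k)\;=\;\mu\big(\bb^k(A'/JA')\big)\;=\;\ell\left(\frac{\bb^k+JA'}{\MM'\bb^k+JA'}\right).
\]
As $s^{mk+1}\in\MM'\bb^k$, we may replace $JA'$ by $J'$ in both the numerator and the denominator.
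Set $Q:=A'/(J'+\pp^{k+1})$ and $E:=\bb^kQ$.
The ideal $E$ is a homomorphic image of $\bb^k(A'/J')$, and so
\begin{equation}\label{eq_mu}
H_{A/J}(k)\;=\;\mu\big(\bb^k(A'/J')\big)\;\ge\;\mu(E).
\end{equation}

We have $E=\sum_{j=0}^ks^{m(k-j)}\pp^jQ$.
Since $\pp^{k+1}Q=0$, it follows that
\[
\pp E\;=\;\sum_{j=0}^{k-1}s^{m(k-j)}\pp^{j+1}Q\;\subset\;s^mE.
\]
Thus $\MM'E=sE$.
Now Lemma \ref{lem_length} gives
\[
\mu(E)\;=\;\ell(E/sE)\;\ge\;\ell(E_\pp).
\]
Finally, $E_\pp=Q_\pp$ because $s\notin\pp$.
The length of $Q_\pp$ is $H^{(1)}_{A'_\pp/J'A'_\pp}(k)$, and (iii) follows from \eqref{eq_mu}.
\end{proof}

\section{Complete intersection fibers}

We now prove Theorems \ref{thmA} and \ref{thmB}.
In degree zero all the functions involved take the value $1$, so we only consider $k\ge1$.

\begin{theorem}\label{thm_low}
Let $R\to S$ be a flat local homomorphism whose fiber $B$ is a complete intersection of dimension $d$.
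Then $H_R^{(d)}(k)\le H_S(k)$ for all $k<\lambda(B)$.
If $B$ is Artinian and $\ell(B)>k^{\edim B}$, then $H_R(k)\le H_S(k)$.
\end{theorem}
\begin{proof}
Choose data as in Lemma \ref{lem_reduction}, with $J=(f_1,\dots,f_c)$ and $n=c+d$.
Let $1\le k<\lambda(B)$.
By Lemma \ref{lem_arc}, there is an arc $\gamma$ of multiplicity $m$ with $\gamma(\aaa)\subset(s^{mk+1})$.
Let $A'$ and $\pp$ be as in Proposition \ref{prop_arc}.

By part (i) of that proposition, each $f_i$ lies in $\pp+(s^{mk+1})$.
Choose $f_i'\in\pp$ with $f_i'\equiv f_i$ modulo $s^{mk+1}$, and set $J'=(f_1',\dots,f_c')$.
The fiber of $R\to A'_\pp$ is regular of dimension $n-1$, and $c\le(n-1)+1$.
Hence Propositions \ref{prop_arc}(iii) and \ref{prop_summed} yield
\[
H_S(k)\;\ge\;H^{(1)}_{A'_\pp/J'A'_\pp}(k)\;\ge\;H_R^{((n-1)+1-c)}(k)\;=\;H_R^{(d)}(k).
\]
For the last assertion, note that $\ell(B)>k^{\edim B}$ implies $\lambda(B)>k$ by \eqref{eq_length}.
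\end{proof}

A fiber can be long while $\lambda(B)$ is small, but only if its embedding dimension is large.
In that case a count in the style of Golod and Shafarevich \cite{GS} suffices.

\begin{lemma}\label{lem_codim}
Let $R\to S$ be a local homomorphism whose fiber $B$ is an Artinian complete intersection of embedding dimension $c$.
Let $k\ge1$ and $r=\edim R$.
If $c\ge2\max\{r,k^2\}$, then $H_R(k)\le H_S(k)$.
\end{lemma}
\begin{proof}
We may assume that $r\ge1$.
Write $B=P/\aaa$, where $(P,\nn)$ is regular of dimension $c$ and $\aaa$ is generated by $c$ elements of $\nn^2$. Then
\[
H_B^{(1)}(k)\ge\ell(P/\nn^{k+1})-c\,\ell(P/\nn^{k-1})
\qquad\text{and}\qquad
H_B^{(1)}(k-1)\le\ell(P/\nn^k).
\]
Subtracting and using $c\ge2k^2$, we obtain
\[
H_B(k)\;\ge\;\binom{c+k-1}{k}-c\binom{c+k-2}{c}
\;=\;\Big(1-\frac{k(k-1)}{c+k-1}\Big)\binom{c+k-1}{k}
\;\ge\;\frac12\binom{c+k-1}{k}.
\]
Since $c\ge2r$, we have
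\[
\binom{c+k-1}{k}\Big/\binom{r+k-1}{k}\;=\;\prod_{i=0}^{k-1}\frac{c+i}{r+i}\;\ge\;2.
\]
As $B$ is a quotient of $S$, we conclude that $H_S(k)\ge H_B(k)\ge\binom{r+k-1}{k}\ge H_R(k)$.
\end{proof}

\begin{theorem}\label{thm_all}
Let $R\to S$ be a flat local homomorphism whose fiber $B$ is a complete intersection.
Set $g=g(R)$ and $r=\edim R$.
Then $(\mathrm{LH}_0)$ holds under each of the following conditions:
\begin{enumerate}
\item[\rm(a)] $\lambda(B)\ge g$, which includes the case $\dim B>0$.
\item[\rm(b)] $B$ is Artinian and $\edim B\ge2\max\{r,g^2\}$.
\item[\rm(c)] $B$ is Artinian and $\ell(B)>(g-1)^{2\max\{r,\,g^2\}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\dim B>0$, then $\lambda(B)=\infty$ and Theorem \ref{thm_low} applies in every degree.
So assume that $B$ is Artinian, and set $c=\edim B$.
Choose data as in Lemma \ref{lem_reduction}.
Proposition \ref{prop_summed}, applied to $C=A$ with $n=c$, gives $H_R^{(1)}\le H_S^{(1)}$.
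By Lemma \ref{lem_high}, it remains to treat the degrees $1\le k<g$.
In particular, we may assume that $g\ge2$.

These degrees are covered by Theorem \ref{thm_low} under (a), and by Lemma \ref{lem_codim} under (b).
Suppose that (c) holds and (b) does not.
Then \eqref{eq_length} gives
\[
\lambda(B)^c\;\ge\;\ell(B)\;>\;(g-1)^{2\max\{r,\,g^2\}}\;\ge\;(g-1)^c.
\]
Hence $\lambda(B)\ge g$, and we are in case (a).
\end{proof}

The following examples show that the inequality is sharp, and that it applies to fibers whose tangent cone is not a complete intersection.

\begin{example}[Equality with long fibers]\label{ex_equality}
Let $K$ be a field and let $\varphi_1,\dots,\varphi_c$ be any system of parameters of $S=K[[x_1,\dots,x_c]]$.
The map $R=K[[t_1,\dots,t_c]]\to S$ given by $t_i\mapsto\varphi_i$ is flat, and $H_R=H_S$.
Its fiber is a complete intersection that can have arbitrarily large length.
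\end{example}

\begin{example}[A fiber with degenerate initial forms]
Let $(R,\mm,K)$ be a complete local ring and $a\ge3$. Consider
\[
S=R[[x,y,z]]/(yz+x^a+w_1,\;xz+y^a+w_2,\;xy+z^a+w_3),
\]
where $w_1,w_2,w_3\in\mm R[[x,y,z]]$ are arbitrary.
On a curve in the fiber $B$ we would have $-xyz=x^{a+1}=y^{a+1}=z^{a+1}$.
Comparing orders shows that there is no such curve.
Thus $B$ is an Artinian complete intersection and $S$ is flat over $R$.

The tangent cone of $B$ is not a complete intersection, because its quadrics $yz,xz,xy$ generate an ideal of height two.
Restricting to the $x$-axis shows that $\lambda(B)\ge a$.
Therefore $H_R(k)\le H_S(k)$ for all $k<a$, and for all $k$ if $a\ge g(R)$.
\end{example}

\section{Gorenstein fibers of embedding codimension three}

For Pfaffian ideals we perturb the matrix rather than the generators.
We first give the analogue of Proposition \ref{prop_summed}.

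\begin{lemma}\label{lem_pfaffian}
Let $R\to(C,\MM)$ be a flat local homomorphism with regular fiber of dimension $n\ge2$.
Let $\Theta$ be an alternating matrix of size $2p+1\ge3$ over $C$ such that $\Pf(\Theta)\subset\MM$. Then
\[
H^{(1)}_{C/\Pf(\Theta)}(k)\;\ge\;H_R^{(n-2)}(k)\qquad\text{for all }k\ge0.
\]
\end{lemma}
\begin{proof}
Modulo $\MM$, the matrix $\Theta$ has rank at most $2p-2$.
After a congruence, we may assume that its last three rows and columns have entries in $\MM$.
Let $\Omega$ be the standard symplectic matrix of size $2p-2$, and set $\Theta_U=\Theta+U(\Omega\oplus0_3)$.
Then $\Pf(\Theta_U)\subset\MM C[U]$.

The determinant of the upper left block of $\Theta_U$ of size $2p-2$ is a monic polynomial in $U$, so this block is invertible over $C(U)$.
Over $C(U)$, the matrix $\Theta_U$ is therefore congruent to the direct sum of this block and an alternating $3\times3$ matrix with entries in $\MM C(U)$.
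It follows that $\Pf(\Theta_U)C(U)$ is generated by three elements of the maximal ideal.
Now apply Lemma \ref{lem_semicont}, and then Proposition \ref{prop_summed} to $C(U)$ with $c=3$.
\end{proof}

\begin{theorem}\label{thm_gor}
Let $R\to S$ be a flat local homomorphism whose fiber $B$ is Gorenstein of dimension $d$, with $\edim B-d=3$.
Then the following statements hold:
\begin{enumerate}
\item[\rm(i)] $H_R^{(d)}(k)\le H_S(k)$ whenever $k^2<\lambda(B)$.
\item[\rm(ii)] $(\mathrm{LH}_0)$ holds if $d>0$, or if $d=0$ and $\ell(B)>(g(R)-1)^6$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose data as in Lemma \ref{lem_reduction}.
Thus $n=d+3$ and $J=\Pf(\Theta)$, where $\Theta$ has size $2p+1$ and entries in $\MM$.

(i) Let $k\ge1$ with $k^2<\lambda(B)$.
If $p>k$, then $J\subset\MM^{k+1}$, and so
\[
H_S(k)=H_A(k)=H_R^{(n)}(k)\ge H_R^{(d)}(k).
\]
Assume from now on that $p\le k$.
By Lemma \ref{lem_arc}, there is an arc $\gamma$ of multiplicity $m$ with $\gamma(\aaa)\subset(s^{mk^2+1})$.
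Let $\Theta_\gamma$ be the image of $\Theta$ over $L[[s]]$.
Over this discrete valuation ring, $\Theta_\gamma$ is congruent to a matrix
\[
\begin{pmatrix}0&b_1\\-b_1&0\end{pmatrix}\oplus\dots\oplus\begin{pmatrix}0&b_p\\-b_p&0\end{pmatrix}\oplus(0).
\]
The product $b_1\cdots b_p$ generates $\Pf(\Theta_\gamma)$, so its order is greater than $mk^2\ge mkp$.
Hence some $b_i$ lies in $(s^{mk+1})$.
Replacing this $b_i$ by zero and undoing the congruence, we find an alternating matrix $\Delta$ with entries in $(s^{mk+1})$ such that $\Pf(\Theta_\gamma-\Delta)=0$.

Let $A'$ and $\pp$ be as in Proposition \ref{prop_arc}.
Lift $\Delta$ to an alternating matrix $\Delta'$ with entries in $s^{mk+1}A'$, and set $J'=\Pf(\Theta-\Delta')$.
Then $J'\subset\pp$ and $J'+(s^{mk+1})=JA'+(s^{mk+1})$.
The fiber of $R\to A'_\pp$ is regular of dimension $d+2$.
Therefore Proposition \ref{prop_arc}(iii) and Lemma \ref{lem_pfaffian} give
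\[
H_S(k)\;\ge\;H^{(1)}_{A'_\pp/J'A'_\pp}(k)\;\ge\;H_R^{(d)}(k).
\]

(ii) If $d>0$, then part (i) applies in every degree.
Let $d=0$ and set $g=g(R)$.
Lemma \ref{lem_pfaffian}, applied to $C=A$, gives $H_R^{(1)}\le H_S^{(1)}$.
So Lemma \ref{lem_high} covers the degrees $k\ge g$.
By \eqref{eq_length} we have $\lambda(B)^3\ge\ell(B)>(g-1)^6$, and hence $\lambda(B)>(g-1)^2$.
Thus part (i) covers the degrees $k<g$.
\end{proof}

\end{document}
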